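\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[all]{xy}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\wW}{\widehat W}

\title{Exact orbifold fillings via framed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short construction of Gironella and Zhou's symplectic cohomology of an exact orbifold filling, over any ring, and of the exact triangle relating it to Chen--Ruan cohomology. The complex is a mapping cone, and all gluing takes place at non-constant orbits in the smooth locus. We also show, by a single count of spheres, that an exact orbifold filling of $(\RP^{2n-1},\xi_{\std})$, $n\ge2$, has at most one singularity, necessarily $\CC^n/\{\pm1\}$.
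\end{abstract}

\maketitle

\section{Introduction}

The theory of holomorphic curves in symplectic orbifolds begins with Chen and Ruan \cite{CR02,CR04}. Floer theories have since been built for toric orbifolds by Cho--Poddar \cite{CP}, for global quotients by Mak--Seyfaddini--Smith \cite{MSS}, and for exact orbifold fillings by Gironella--Zhou \cite{GZ}. An \emph{exact orbifold filling} is a compact orbifold $W$ with a $1$-form $\lambda$, such that $d\lambda$ is symplectic, $\partial W$ contains no singular point, and the Liouville field points outwards along $\partial W$.

This paper gives simpler proofs of two results of \cite{GZ}: the main theorem, which constructs the invariant, and its application to real projective spaces.

\subsection{Symplectic cohomology and the exact triangle}

Write $H^*_{\CR}(W;R)$ for the cohomology of the space underlying the inertia orbifold of $W$.

\begin{thmintro}[\cite{GZ}]\label{thm:A}
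For every exact orbifold filling $W$ and every ring $R$, there are $\ZZ/2$-graded groups $SH^*(W;R)$ and $SH^*_+(W;R)$, independent of auxiliary choices, and an exact triangle
\[
\xymatrix{H^*_{\CR}(W;R)\ar[rr]&&SH^*(W;R)\ar[ld]\\&SH^*_+(W;R).\ar[lu]^{[1]}&}
\]
\end{thmintro}

We check in \S\ref{ss:agree} that our groups are those of \cite{GZ}.

\subsection{Singularities of fillings of projective spaces}

\begin{thmintro}\label{thm:B}
For $n\ge2$, an exact orbifold filling of $(\RP^{2n-1},\xi_{\std})$ has at most one singular point, and such a point is modeled on $\CC^n/\{\pm1\}$. If $n$ is not a power of $2$, there is exactly one.
\end{thmintro}

The last sentence is the uniqueness theorem of \cite{GZ}. As in that paper, the existence of a singular point is quoted from Zhou \cite[Theorem 1.1]{Z21}: for $n\neq2^k$ there is no smooth exact filling. Zhou later extended this to all $n\ge3$, and determined the orbifold diffeomorphism type for odd $n$ \cite{Z22}. These papers use symplectic cohomology. Our proof of the first sentence uses no Floer theory and no gluing.

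\subsection*{Comparison with earlier work.}
The construction in \cite{GZ} sets up Banach orbifolds of maps between groupoids, although its authors note that less is needed for isolated singularities. It then lets trajectories break at singular points. This calls for orbifold fiber products, a push--pull formula for weights, an analysis of how isotropy acts on orientations, and Morse theory on $W$. We replace all of this by three observations.
\begin{enumerate}
\item Twisted sectors only receive differentials. Counting curves together with a lift of their end gives the right integers directly.
\item Families of planes of dimension less than $\dim W$ miss the singular points. So counting planes gives cochains on the smooth locus which are constant near the singularities, and such cochains compute $H^*(W;R)$.
\item If planes are normalized by their energy instead of being divided by translations, no constant solution ever appears, even for continuation maps. Curves then break only at non-constant orbits, which lie in the smooth locus.
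\end{enumerate}

Hamiltonians vanishing on $W$ are taken from \cite{Z19,GZ}, and counts of planes go back to \cite{PSS}. Fixing a parametrization by energy is a familiar device. Counting lifts is equivalent to the weights in \cite{CH,GZ}. The principle that an isotropy order divides a count of curves through a generic point is from \cite{GZ}; in Theorem~\ref{thm:B} we apply it at two points at once. The cap used there is that of Ghiggini--Niederkr\"uger \cite{GN}, following McDuff \cite{McD}, and tangency conditions are treated as in \cite{CM}.

\subsection*{Organization of the paper.}
In \S\ref{S2} we define curves and list the standard analysis that we use. Theorem~\ref{thm:A} is proved in \S\ref{S3}, and Theorem~\ref{thm:B} in \S\ref{S4}. These two sections are independent.

\section{Exact orbifolds and their curves}\label{S2}

\subsection{Singularities and Chen--Ruan cohomology}
Let $\dim W=2n$ and let $S$ be the singular set. We recall the following from \cite{GZ}, with its proof.

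\begin{lemma}
The set $S$ is finite. Each $p\in S$ has a chart $B/G_p$, where $B$ is a ball and the finite group $G_p$ acts linearly, symplectically, and freely on $B\setminus\{0\}$.
\end{lemma}

\begin{proof}
In a linear chart, the fixed set of a group element is a symplectic submanifold. For non-identity elements these sets form the twisted part of the inertia orbifold. This part is compact, has no boundary since $\partial W$ is smooth, and carries an exact symplectic form. By Stokes' theorem it has dimension zero.
\end{proof}

Choose a representative $g$ of each non-trivial conjugacy class of each $G_p$, and let $\cT$ be the finite set of pairs $(p,g)$. Then
\begin{equation}\label{eq:CR}
H^*_{\CR}(W;R)=H^*(W;R)\oplus R^{\cT},
\end{equation}
where $H^*(W;R)$ refers to the underlying space and $R^\cT$ is even. At smooth points we put $G_p=\{1\}$.

\subsection{Curves and framings}
Let $X$ be a symplectic orbifold with singularities as above. Consider a Cauchy--Riemann or Floer equation on a connected surface, whose Hamiltonian vanishes near $S$. A \emph{solution} is a continuous map to $X$ which lifts, near each point, to a smooth solution in a chart. A \emph{curve} is a solution other than a constant at a point of $S$. A \emph{framing} at $z$ is the germ at $z$ of a lift.

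\begin{lemma}\label{lem:curve}
Let $u$ be a curve.
\begin{enumerate}
\item The set $u^{-1}(S)$ is discrete.
\item If $u(z)\in B/G_p$, then $G_p$ acts freely and transitively on the framings at $z$. Hence $u$ lifts on every simply connected open set that it maps into the chart.
\item The pullback $u^*TX$ is an ordinary vector bundle. The map $\xi\mapsto\exp_u\xi$ identifies the curves near $u$ with the small solutions of the usual equation for sections of $u^*TX$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $u^{-1}(S)$ the lifts are pseudo-holomorphic. By the similarity principle \cite[Theorem 2.2]{FHS}, their zeros are isolated unless they vanish identically. Connectedness gives (1).

Off $u^{-1}(S)$, two lifts on a disc differ by a unique, locally constant element of $G_p$. The complement of a discrete set is connected, so this element is constant. The framings therefore form a principal $G_p$-bundle, which gives (2).

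By uniqueness of these elements, the local pullbacks of the tangent bundle glue, and so do the local maps $\exp\xi$. A curve near $u$ has a unique expression $\exp_u\xi$ outside small discs around $u^{-1}(S)$. On each disc it lifts by (2), and exactly one lift is close to a given lift of $u$. This gives (3).
\end{proof}

\subsection{Analytical input}\label{ss:input}
We use the following facts from the theory on manifolds \cite{Sal,MS,Ab}. Each comes with the reason why it applies to curves.

\begin{itemize}
\item[(F1)] \emph{Local estimates.} A gradient bound gives smoothly convergent subsequences, small energy gives a gradient bound (the mean value inequality), and finite energy punctures in a chart are removable. We apply these to lifts on discs.

\item[(F2)] \emph{Linear theory.} With non-degenerate ends, the linearized operator is Fredholm, its index is additive under gluing, and there are coherent orientations \cite{FH}. These are statements about operators on vector bundles, so Lemma~\ref{lem:curve}(3) suffices.

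\item[(F3)] \emph{Transversality.} Suppose $J$ can be varied, depending on the domain, near a point where $\partial_su\ne0$, or can be varied near an injective point of a sphere. Then the universal moduli space is a manifold, on which evaluation at finitely many points is a submersion \cite[Chapter 3]{MS}. The proof perturbs near that one point, which we take outside $u^{-1}(S)$, and uses unique continuation for the linear operator. For $s$-independent Floer cylinders one perturbs at a regular point in the sense of \cite[Theorem 4.3]{FHS}. Density of regular and injective points is proved by comparing two pieces of $u$ with the same image and using unique continuation. This can be done on the connected complement of $u^{-1}(S)$.

\item[(F4)] \emph{Gluing.} A rigid transverse configuration, broken once at a non-degenerate orbit, is the limit of exactly one end of the corresponding $1$-dimensional moduli space, compatibly with orientations. We need this only at orbits in the smooth locus. Pregluing changes the curves only near the orbit, and the rest of the proof takes place on the pullback bundle.
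\end{itemize}

\section{Symplectic cohomology as a mapping cone}\label{S3}

\subsection{Geometric setup}
Let $\wW=W\cup([1,\infty)_r\times\partial W)$ be the completion. Our conventions are
\[
dH=d\lambda(\cdot,X_H),\qquad \cA_H(x)=-\int x^*\lambda+\int_0^1H_t(x(t))\,dt .
\]
A Hamiltonian $H\colon S^1\times\wW\to[0,\infty)$ is \emph{admissible} if:
\begin{enumerate}
\item it vanishes near $W$, and equals $ar+b$ at infinity, where $a>0$ is not a Reeb period;
\item apart from constants of action zero, it has finitely many $1$-periodic orbits, all non-degenerate and of negative action.
\end{enumerate}
We call the latter the \emph{negative orbits}. They lie outside $W$, so in the smooth locus. To produce examples, take a convex function $h(r)$ satisfying (1). Its non-constant orbits form a compact set and have action $h-rh'<0$. A small generic perturbation near them is admissible.

A \emph{Floer datum} $(H,J)$ consists of an admissible $H$ and compatible almost complex structures $J_t$, independent of $t$ near $W$ and cylindrical at infinity. A \emph{monotone datum} is a family $(H_{s,t},J_{s,t})$, $s\in\RR$, such that:
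\begin{itemize}
\item $\partial_sH\le0$, all $H_{s,t}$ vanish on a neighborhood of $W$, and outside a compact set $H$ is linear in $r$ and $J$ is cylindrical;
\item the family is independent of $s$ for $s\ll0$, where $J$ is also independent of $t$ near $W$;
\item for $s\gg0$ it equals a Floer datum, its \emph{input}.
\end{itemize}
The conditions on $H$ are convex, so monotone data with a given input form a contractible space. Solutions of
\begin{equation}\label{eq:Floer}
\partial_su+J_{s,t}(\partial_tu-X_{H_{s,t}})=0,\qquad u\colon\RR\times S^1\to\wW,
\end{equation}
satisfy
\begin{equation}\label{eq:action}
\frac{d}{ds}\cA_{H_s}(u(s,\cdot))\le-\int_0^1|\partial_su|^2dt .
\end{equation}
By the maximum principle \cite{Sei}, those with ends in a given compact set stay in a compact set.

If such solutions have bounded energy, they have bounded gradient. Otherwise rescaling and (F1) would give a non-constant holomorphic curve $v\colon\CC\to\wW$ with bounded image and finite energy. Finite energy provides circles, with radii tending to infinity, whose images have length tending to zero. Then Stokes' theorem gives $\int v^*d\lambda=0$, a contradiction.

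\subsection{Moduli spaces of cylinders and planes}
We grade negative orbits by $|x|=n-\mu_{\rm CZ}(x)$ modulo $2$. A \emph{cylinder} is a solution of \eqref{eq:Floer} with negative orbits at both ends, the input being at $+\infty$. By \eqref{eq:action}, its action is everywhere at most that of its output, which is negative. So cylinders can break only at negative orbits, and (F1)--(F4) give the usual structures. For generic $J$, the free $R$-module $C_+(H,J)$ on the negative orbits has a differential $\delta_+$ counting rigid cylinders. Monotone homotopies give chain maps, which are unique and compatible with composition up to homotopy.

Fix a monotone datum and a negative orbit $x$ of its input. A \emph{plane} for $x$ is a curve solving \eqref{eq:Floer} and tending to $x$ as $s\to+\infty$, whose negative end is of one of two kinds.
\begin{itemize}
\item[(U)] In the coordinate $z=e^{2\pi(s+it)}$, $u$ extends to a curve on $\CC$, and $\ev(u):=u(0)$ lies in $W$.
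\item[(T)] For some $(p,g)\in\cT$, we are given a lift $\tilde u$ of the negative end to the chart at $p$, with
\[
\tilde u(s,t+1)=g\,\tilde u(s,t),\qquad \lim_{s\to-\infty}\tilde u=0 .
\]
The lift is part of the plane, and we put $\ev(u)=p$.
\end{itemize}
In case (T), $\tilde u$ is a pseudo-holomorphic disc in the coordinate $e^{2\pi(s+it)/m}$, where $m$ is the order of $g$. The asymptotic operator is $J(0)\partial_t$, acting on paths with $\xi(t+1)=g\xi(t)$. It is complex linear, and it is invertible because $g$ fixes no non-zero vector. For the linear theory this is therefore an ordinary non-degenerate end, of even degree and with a complex orientation.

Put $E_-(u)=\int_{s\le0}|\partial_su|^2$. Consider a compact family of monotone data. Choose $\eta>0$ so that each closed $\eta$-ball centered in $W$ lies in a chart, within the neighborhood of $W$ that appears in the definition of the data.

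\begin{lemma}\label{lem:small}
There is $\varepsilon_0>0$, depending only on the data on $\{s\le0\}$, such that each plane with $E_-(u)\le\varepsilon_0$ maps $\{s\le-1\}$ into the $\eta$-ball around $\ev(u)$.
\end{lemma}

\begin{proof}
Suppose that $E_-(u_k)\to0$, and that $u_k$ first reaches distance $\eta$ from $\ev(u_k)$ at a time $s_k\le-1$. On $\{s\le s_k\}$ the Hamiltonian term vanishes. After an $m$-fold cover in case (T), this part of $u_k$ lifts to a pseudo-holomorphic disc in a chart, with energy tending to zero. By the mean value inequality, the diameter of $u_k(\{s\le s_k-1\})$ tends to zero.

The mean value inequality for \eqref{eq:Floer} also bounds the gradient on $\{s\le-\frac12\}$. So on the bands $s_k-1\le s\le s_k$ a translated subsequence converges smoothly. The limit has $\partial_su=0$, and $\partial_tu=0$ as well since $H$ vanishes on its image. Thus the diameter of $u_k(\{s\le s_k\})$ tends to zero, a contradiction.
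\end{proof}

A \emph{plane datum} is a monotone datum together with a number $0<\varepsilon\le\varepsilon_0$. A plane is \emph{normalized} if
\[
E_-(u)=\varepsilon .
\]
Let $\cP(x)$ and $\cP(x;p,g)$ be the spaces of normalized planes of kinds (U) and (T). We do not divide by translations. Over the interior of $W$, the expected dimension of $\cP(x)$ is $2n-|x|-1$, where $|x|$ is computed in the trivialization given by the plane. That of $\cP(x;p,g)$ is congruent to $|x|+1$ modulo $2$.

We also use families of plane data with at most two parameters. Any sphere of plane data can be filled in: first decrease $\varepsilon$, then contract the monotone data. If $c$ is a monotone homotopy ending at the input of a plane datum $P$, let $c\#_\ell P$ be the plane datum obtained by inserting $c$ near $s=\ell\gg0$. It agrees with $P$ on $\{s\le0\}$, so it keeps the same $\varepsilon$. We allow $\ell=\infty$ on the boundary of a family.

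\subsection{Transversality and compactness}
A normalized plane has $\partial_su\neq0$ on an open set, so (F3) applies to it. Varying $\varepsilon$ makes the normalization transverse. Hence generic data, and generic families with given regular boundary, are \emph{regular} in the following sense: all the spaces above are cut out transversely, and so are the loci $\{\ev=p\}\subset\cP(x)$ for $p\in S$, which have codimension $2n$.

\begin{prop}\label{prop:compact}
Consider a compact regular family of plane data.
\begin{enumerate}
\item Every sequence of normalized planes for $x$ has a subsequence converging to a normalized plane of the same kind, together with a possibly empty chain of cylinders between negative orbits. The values of $\ev$ converge to that of the limit plane.
\item Some neighborhood of $S$ is missed by $\ev$ on all components of the parametrized space $\cP(x)$ of dimension less than $2n$.
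\end{enumerate}
\end{prop}

\begin{proof}
The action of a plane tends to $0$ as $s\to-\infty$. By \eqref{eq:action} its energy is at most $-\cA_H(x)$, so a subsequence converges on compact parts of the cylinder. By Lemma~\ref{lem:small}, the parts $\{s\le-1\}$ lift to pseudo-holomorphic discs in one chart, after an $m$-fold cover in case (T). There is no bubbling, so these discs converge across their centers. Hence the limit has a negative end of the same kind, $\ev$ converges, and the limit has $E_-=\varepsilon$.

On $\{s\ge0\}$ the action is at most $-\varepsilon$, by \eqref{eq:action}. So the limit is asymptotic to a negative orbit, and any breaking occurs at negative orbits. This proves (1).

If (2) failed, (1) would give a limit plane with $\ev=p\in S$. The cylinders that break off are regular, so this plane lies in a component of dimension less than $2n$. There the locus $\{\ev=p\}$ has negative dimension and is empty.
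\end{proof}

\subsection{Cochains that are constant near the singularities}
Let $M=\operatorname{int}W\setminus S$, a manifold, and let $\cF$ be a countable collection of smooth maps from manifolds to $M$. Call a smooth simplex \emph{transverse} if all its faces are transverse to all members of $\cF$. By Sard's theorem, a simplex with transverse boundary can be made transverse by a small perturbation fixing its boundary. By induction on dimension, transverse simplices compute the singular homology of each open subset of $M$. Let $(C^*(M),d)$ be the complex of $R$-valued cochains on transverse simplices.

Let $U=\bigsqcup_{p\in S}U_p$ be a union of small conical neighborhoods. Define $K_U\subset C^*(M)$ to be the subcomplex of cochains $c=\sum c^k$ such that $dc^0$ and all $c^k$ with $k\geq1$ vanish on simplices in $U\setminus S$. Put $K=\bigcup_UK_U$.

\begin{lemma}\label{lem:K}
There is a natural isomorphism $H^*(K)\cong H^*(W;R)$, compatible with enlarging $\cF$.
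\end{lemma}

\begin{proof}
Each $U_p\setminus\{p\}$ is connected, so an element of $K_U$ restricts to a constant on it. This gives an exact sequence
\[
0\to C^*(M,U\setminus S)\to K_U\to R^S\to0 .
\]
Let $K'_U$ consist of the singular cochains on $\operatorname{int}W$ which restrict to a constant $0$-cochain on each $U_p$. It computes $H^*(W;R)$, since each $U_p$ is contractible. It fits into the same kind of sequence, with $C^*(\operatorname{int}W,U)$ on the left. By excision and the five lemma, restriction $K'_U\to K_U$ is a quasi-isomorphism. Now take the union over $U$.
\end{proof}

Put $C_0=K\oplus R^\cT$, with zero differential on $R^\cT$. By \eqref{eq:CR},
\begin{equation}\label{eq:C0}
H^*(C_0)=H^*_{\CR}(W;R).
\end{equation}

\subsection{The symplectic cohomology}\label{ss:SH}
Let $\alpha=(H,J,P)$ be a regular Floer datum together with a regular plane datum $P$ having it as input. Let $\cF$ contain the evaluation maps of the spaces $\cP(x)$, restricted over $M$. Define a map $\Phi\colon C_+\to C_0$ of odd degree as follows.
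\begin{itemize}
\item The value of $\Phi(x)$ on a transverse simplex $\sigma\colon\Delta^k\to M$ is the signed number of rigid elements of $\cP(x)\times_M\Delta^k$.
\item The coefficient of $(p,g)$ in $\Phi(x)$ is the signed number of rigid elements of $\cP(x;p,g)$.
\end{itemize}
These numbers are finite by Proposition~\ref{prop:compact}(1) and transversality. They are integers, so they make sense in any ring.

\begin{prop}\label{prop:Phi}
The map $\Phi$ takes values in $C_0$, and $d\Phi+\Phi\delta_+=0$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:compact}(1) and (F4), the $1$-dimensional part of $\cP(x)\times_M\Delta^k$ compactifies to an oriented $1$-manifold. Its boundary points either lie over a facet of $\Delta^k$, or consist of a rigid cylinder and a rigid constrained plane. With the usual sign conventions, they count $d\Phi(x)$ and $\Phi(\delta_+x)$ on $\sigma$. For $\cP(x;p,g)$ only broken configurations occur. This proves the identity.

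For $k\ge1$, the component $\Phi^k(x)$ counts planes in families of dimension $2n-k$, so it vanishes near $S$ by Proposition~\ref{prop:compact}(2). Then $d\Phi^0(x)=-\Phi^1(\delta_+x)$ vanishes near $S$ too. So the cochain part of $\Phi(x)$ lies in $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For each $\alpha$, form the cone
\[
C(\alpha)=C_+(\alpha)\oplus C_0,\qquad \delta(x,c)=(\delta_+x,\ \Phi_\alpha x+dc).
\]
It is a complex by Proposition~\ref{prop:Phi}, and there is an exact sequence
\begin{equation}\label{eq:ses}
0\to C_0\to C(\alpha)\to C_+(\alpha)\to0 .
\end{equation}
By Lemma~\ref{lem:K}, enlarging $\cF$ changes these complexes by canonical quasi-isomorphisms. We may therefore add to $\cF$ the evaluation maps of the finitely many families used in each step below.

Write $\alpha<\beta$ if $H_\alpha\le H_\beta$, with strict inequality along the negative orbits of $H_\beta$. (Strictness leaves room to perturb a monotone homotopy near those orbits, which removes $s$-independent solutions.) This relation is transitive. It is directed, since any two admissible Hamiltonians lie below a steep convex $h(r)$ vanishing on a smaller neighborhood of $W$.

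\emph{Continuation maps.} For $\alpha<\beta$, choose a regular monotone homotopy $c$ from $\alpha$ to $\beta$, with chain map $\varphi\colon C_+(\alpha)\to C_+(\beta)$. Choose a regular path $\Gamma$ of plane data from $P_\alpha$ to $c\#_\infty P_\beta$. Counting rigid normalized planes in this family, as in the definition of $\Phi$, gives an even map $h$. The boundaries of the $1$-dimensional spaces are as in Proposition~\ref{prop:Phi}, together with the two ends of $\Gamma$. Hence
\[
dh-h\delta_+=\Phi_\alpha-\Phi_\beta\varphi .
\]
Proposition~\ref{prop:compact}(2) and this identity show, as before, that $h$ takes values in $C_0$. Therefore
\[
F\colon C(\alpha)\to C(\beta),\qquad F(x,c_0)=(\varphi x,\ hx+c_0),
\]
is a chain map. It respects \eqref{eq:ses} and is the identity on $C_0$.

\emph{Independence of choices.} Let $(c',\Gamma')$ be another choice. Join $c$ to $c'$ by a path $c_\theta$, which gives a homotopy $\chi$ between $\varphi$ and $\varphi'$. The paths $\Gamma$, $c_\theta\#_\infty P_\beta$ and $\Gamma'$ form a loop. Fill it by a regular $2$-parameter family, and let $\kappa$ count its rigid planes. The three sides contribute $h$, $\Phi_\beta\chi$ and $h'$ to $d\kappa+\kappa\delta_+$. Again $\kappa$ takes values in $C_0$. Thus $(x,c_0)\mapsto(\chi x,\kappa x)$ is a homotopy between $F$ and $F'$.

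\emph{Composition.} Let $\alpha<\beta<\gamma$, with choices $(c_1,\Gamma_1)$ and $(c_2,\Gamma_2)$. The composite is
\[
F_2F_1(x,c_0)=(\varphi_2\varphi_1x,\ h_1x+h_2\varphi_1x+c_0).
\]
Its entries are the counts for the broken homotopy $c_1\#_\infty c_2$ and for the path $\Gamma_1$ followed by $c_1\#_\infty\Gamma_2$. Apply the preceding paragraph to the path of homotopies that shortens the neck of $c_1\#_\infty c_2$. It shows that $F_2F_1$ is homotopic to a continuation map from $\alpha$ to $\gamma$.

The long exact sequences of \eqref{eq:ses} thus form a direct system. Define
\[
SH^*(W;R)=\varinjlim_\alpha H^*(C(\alpha)),\qquad SH^*_+(W;R)=\varinjlim_\alpha H^*(C_+(\alpha)).
\]
The limit runs over all choices, so it depends on none of them. Direct limits are exact, and \eqref{eq:C0} gives the triangle.
\end{proof}

\subsection{Agreement with the original definition}\label{ss:agree}
This subsection is not needed for the proof above. Our Hamiltonians are of type (I) in the terminology of \cite{GZ}, and $C_+$ is the positive complex defined there. Take an $s$-independent plane datum. Every plane then has exactly one normalized translate, so our spaces are the spaces of planes modulo translation that \cite{GZ} uses.

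The constant part of their complex uses a Morse function with local minima at $S$. Choose $U$ as in Proposition~\ref{prop:compact}(2). Cut off the descending discs at $\partial U$, replace each $p\in S$ by a point of $U_p\setminus\{p\}$, and triangulate the discs compatibly by transverse simplices. The discs are the cells of a decomposition of $W$ up to homotopy, so evaluation on them is a quasi-isomorphism from $K_U$ to the Morse complex. It takes $\Phi(x)$ to the following coefficients.
\begin{itemize}
\item At a smooth critical point: the number of planes meeting its descending disc.
\item At $p\in S$: the local degree of $\ev$ near $p$. Computed in the chart, this is the number of framed planes with $u(0)=p$, which is $|G_p|$ times the number of such planes.
\item At $(p,g)$: the number of unframed planes in this sector, times the order of the centralizer of $g$. Indeed, the centralizer permutes the lifts in (T) freely and transitively, and preserves signs because it acts complex linearly.
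\end{itemize}
These are the coefficients of the differential in \cite{GZ}.

Finally, keep $J$ fixed near $W$. For small generic $\varepsilon$, a plane for a homotopy $c$ is normalized for exactly one translate of $c$. The translates of $c$ form a path $\Gamma$ as in \S\ref{ss:SH}, because $H$ plays no role on $\{s\le-1\}$. For this path, $h$ is the count of planes in their continuation map. So the two direct systems agree along a cofinal sequence of Hamiltonians.

\section{Restrictions on singularities}\label{S4}

Let $W$ be an exact orbifold filling of $(\RP^{2n-1},\xi_{\std})$, with $n\ge2$.

\begin{prop}\label{prop:two}
If $p_0\ne p_1$ are interior points of $W$, then $|G_{p_0}|\,|G_{p_1}|$ divides $2$.
\end{prop}

We prove this by counting spheres through two points that are tangent to a divisor at infinity.

\subsection{The cap and the moduli space}
In the weighted projective space $\mathbb P(1,\dots,1,2)$, with coordinates $[v:y]$ and $v\in\CC^n$, let $D=\{y=0\}\cong\CP^{n-1}$. Its normal bundle is $\cO(2)$, and its complement is symplectically an open ball modulo $\pm1$. After adding a collar to $W$, we can glue in a neighborhood of $D$. We get a closed symplectic orbifold $X$ in which $X\setminus D$ is exact. Fix a closed disc bundle $N$ around $D$, with its standard complex structure.

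Call the intersection number of a sphere with $D$ its \emph{degree}. By Stokes' theorem, area is a fixed positive multiple of degree. So non-constant holomorphic spheres have positive degree. Spheres in $N$ have even degree. A line in $D$ has degree $2$ and Chern number $n+2$.

Choose independent vectors $w_0,w_1\in\CC^n$ and paths $a_0,a_1\colon(0,1]\to X\setminus D$ such that:
\begin{itemize}
\item $a_0(\tau)\ne a_1(\tau)$ for all $\tau$, and $a_j(\tau)\notin S$ for $\tau<1$;
\item $a_j(\tau)=[w_j:\tau^2]$ for small $\tau$;
\item near $\tau=1$, $a_j$ lifts to a smooth path $\tilde a_j$ in the chart at $p_j$, with $\tilde a_j(1)=0$.
\end{itemize}
Let $(J_z)_{z\in\CP^1}$ be a family of compatible almost complex structures, standard on $N$. Let $\cM_\tau$ be the set of $J_z$-holomorphic curves $u\colon\CP^1\to X$ of Chern number $n+2$ with
\[
u(0)=a_0(\tau),\qquad u(1)=a_1(\tau),\qquad u^{-1}(D)=\{\infty\}\text{ with multiplicity }2 .
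\]
Elements of $\cM_1$ are also equipped with framings at $0$ and $1$. For $\tau<1$ close to $1$, each element has unique framings with $\tilde u(j)=\tilde a_j(\tau)$. So $\cM=\bigcup_\tau\cM_\tau$ is described near $\tau=1$ by these smooth constraints on framed curves. The expected dimension of $\cM_\tau$ is
\[
2n+2(n+2)-4n-4=0 .
\]

A solution contained in $N$ projects to a line in $D$. It therefore has the form
\[
u(z)=[A+zB:1],
\]
with $(A,B)$ determined up to a common sign. Here $u^*TX$ is a quotient of $\cO(1)^n\oplus\cO(2)$, so $H^1(u^*TX)=0$. The nearby holomorphic maps are $[A+zB:q(z)]$ with $q$ quadratic. The tangency condition says that $q$ is constant, and the point constraints prescribe $A$ and $A+B$. So these solutions are transverse and count positively. For small $\tau$ there are exactly two of them:
\begin{equation}\label{eq:two}
u_\pm(z)=[(1-z)w_0\pm zw_1:\tau^2].
\end{equation}

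All other solutions leave $N$. For generic $J$ they are transverse by (F3), in the form that includes tangency conditions \cite[\S6]{CM}. Hence $\cM$ is an oriented $1$-manifold with boundary $\cM_1$.

\subsection{Compactness}
We use Gromov compactness for closed symplectic orbifolds \cite{CR02}: marked holomorphic spheres of bounded area subconverge, with no loss of area, to a stable map whose nodes may be orbifold points. The convergence is uniform, and smooth away from the nodes. Applied to graphs, it gives a principal component $\CP^1$ with trees of bubbles, those attached at $z$ being $J_z$-holomorphic.

\begin{lemma}\label{lem:proper}
For generic $J$, the projection $\cM\to(0,1]$ is proper, and $\cM_\tau=\{u_+,u_-\}$ for small $\tau$.
\end{lemma}

\begin{proof}
Consider a limit of curves $u_k\in\cM_{\tau_k}$. If a non-constant component lies in $D$, it carries all the area, so the whole limit lies in $D$.

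Otherwise, let $Z$ be the preimage of $D$ in the limit domain. Around each connected component of $Z$, the coordinate normal to $D$ has positive total winding number. So $u_k$ meets $D$ in the corresponding region, for large $k$. As $u_k^{-1}(D)=\{\infty\}$, the set $Z$ is connected and contains the marked point $\infty$. In particular, it maps to a single point of $D$.

If $\tau_k\to0$, the marked points $0$ and $1$ go to distinct points of $D$. So the limit lies in $D$, and $u_k$ lies in $N$ for large $k$. This proves the second assertion.

Now let $\tau_k\to\tau>0$. The limit does not lie in $D$, and its three marked points have distinct images. If it has just one non-constant component, this must be the principal one, since otherwise two marked points would have the same image. Then there is no bubbling, and a subsequence converges in $\cM$.

The alternative is two non-constant components $v,v'$ of degree $1$. Both meet $Z$, and together with $Z$ they form a connected subtree containing the marked point $\infty$. This subtree contains the principal component, since otherwise the marked points $0$ and $1$ would have the same image. Two cases remain.
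\begin{enumerate}
\item The principal component lies in $Z$. Then $v$ is a $J_0$-holomorphic sphere through $a_0(\tau)$, and $v'$ is a $J_1$-holomorphic sphere through $a_1(\tau)$.
\item The principal component is $v$. It passes through $a_0(\tau)$, $a_1(\tau)$ and $D$ at $0$, $1$ and $\infty$, and $v'$ is $J_\infty$-holomorphic.
\end{enumerate}
In either case, $v$ and $v'$ meet $D$ at the same point. Stability leaves no node outside $Z$, so there are no orbifold nodes. Hence $v$ and $v'$ are curves in our sense, and their Chern numbers $c,c'$ add up to $n+2$. For fixed $\tau$, the expected dimensions of the two configurations are
\begin{align*}
(2c-4)+(2c'-4)-(2n-2)&=-2,\\
(2c-2n-2)+(2c'+2n-6)-(2n-2)&=-2,
\end{align*}
where the last term is the matching condition in $D$. Having degree $1$, the curves $v$ and $v'$ are simple and leave $N$. They can be perturbed independently, by varying $J_z$ at different values of $z$. By (F3), for generic $J$ neither configuration occurs for any $\tau$.
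\end{proof}

\subsection{Uniqueness of the singularity}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
By Lemma~\ref{lem:proper}, $\cM$ gives a compact oriented cobordism from the two positive points \eqref{eq:two} to $\cM_1$. So the signed count of $\cM_1$ is $2$. By Lemma~\ref{lem:curve}(2), the group $G_{p_0}\times G_{p_1}$ acts freely on $\cM_1$ by changing the framings. This changes the linearized constraints by orientation-preserving isomorphisms, so it preserves signs. Hence the order of the group divides $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:two}, there is at most one singular point, and its group has order $2$. A linear involution acting freely off the origin is $-1$. If $n$ is not a power of $2$, then $W$ is not a manifold by \cite[Theorem 1.1]{Z21}, so the singular point exists.
\end{proof}

\end{document}
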